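\documentclass[reqno,11pt]{amsart}
\usepackage{geometry,mathtools,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathcal E}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\im}{\operatorname{Im}}

\title[Gap Integrals and Sharp Fourier Decay]{Gap Integrals and Sharp Fourier Decay of Quasiperiodic Spectral Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Wang and Zhou \cite{WZ} on subcritical quasiperiodic Schr\"odinger operators with Diophantine frequency: the square-root bound for the spectral measure of a measurable set, the optimal Fourier decay $t^{-1/2}$, and the $(\log T)/T$ law for the averaged return probability.

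By Cauchy's theorem, integrals of analytic functions against a reflectionless measure can be moved onto the spectral gaps, where the Borel transform is monotone. All three results follow from this one linear identity. It also gives a stronger conclusion: $\sqrt t$ times the return amplitude is asymptotic to an explicit almost periodic function whose frequencies are spectral edges.
\end{abstract}

\maketitle

\section{Introduction}

The spectrum of a quasiperiodic operator is often a Cantor set, and the spectral density can then be singular on a dense subset of it. This makes the concentration and the Fourier transform of a spectral measure hard to estimate directly. In a spectral gap, by contrast, the diagonal Green function is analytic and increasing. The purpose of this paper is to show that, for reflectionless measures, the sharp estimates can be carried out entirely in the gaps.

\subsection{Quasiperiodic operators and main results}

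Let $v$ be a real analytic function on $\T=\R/\Z$ and let $\alpha$ be irrational. For $\theta\in\T$, define an operator on $\ell^2(\Z)$ by
$$
(H_\theta u)_n=u_{n+1}+u_{n-1}+v(\theta+n\alpha)u_n .
$$
These operators have a common spectrum $\Sigma$. Following \cite{AvilaGlobal}, we call them \emph{subcritical} if, at each $E\in\Sigma$, the Schr\"odinger cocycle with potential $v(\cdot+i\varepsilon)$ has zero Lyapunov exponent for all small $|\varepsilon|$. The frequency is \emph{Diophantine} if $\dist(k\alpha,\Z)\ge\kappa|k|^{-\tau}$ for some $\kappa,\tau>0$ and all integers $k\ne0$. We use the notation
$$
\mu_{\theta,f}(X)=\|\mathbf 1_X(H_\theta)f\|^2,\qquad
\mu_{\theta,n}=\mu_{\theta,\delta_n},\qquad
\widehat\mu(t)=\int e^{-itE}\,d\mu(E).
$$

Avila and Jitomirskaya \cite{AJ} established a square-root bound for the spectral measure of an interval, and raised the question of extending it to measurable sets. Wang and Zhou settled this question.

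\begin{theorem}[{\cite[Theorem 1.1]{WZ}}]\label{thm:set}
Let $\alpha$ be Diophantine and $H_\theta$ subcritical. There is a constant $C$ such that, for all $\theta\in\T$, $f\in\ell^1(\Z)$ and measurable $X\subset\R$,
$$
\mu_{\theta,f}(X)\le C\|f\|_{\ell^1}^2|X|^{1/2}.
$$
\end{theorem}

Their second theorem concerns the return amplitude $\widehat\mu_{\theta,n}(t)=\langle\delta_n,e^{-itH_\theta}\delta_n\rangle$. For Diophantine frequencies it proves the $(\log T)/T$ law conjectured in \cite{ACO} on the basis of the numerical work \cite{ZM}. Related dispersive estimates, which cover all matrix elements at slower rates, are proved in \cite{BZ} for small quasiperiodic potentials and in \cite{BDFY} for a class of limit-periodic ones.

\begin{theorem}[{\cite[Theorem 1.2]{WZ}}]\label{thm:decay}
Let $\alpha$ be Diophantine and $H_\theta$ subcritical. There are constants $c,C>0$ such that, for all $\theta\in\T$ and $n\in\Z$,
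$$
|\widehat\mu_{\theta,n}(t)|\le C(1+|t|)^{-1/2},\qquad
\limsup_{|t|\to\infty}|t|^{1/2}|\widehat\mu_{\theta,n}(t)|\ge c,
$$
and $(\log T)^{-1}\int_0^T|\widehat\mu_{\theta,n}(t)|^2\,dt$ has a finite positive limit as $T\to\infty$.
\end{theorem}

We reprove both theorems in full. We also strengthen Theorem~\ref{thm:decay} to the pointwise asymptotic formula \eqref{eq:asym} below.

\subsection{Reflectionless measures and spectral gaps}

As in \cite{WZ}, the two theorems come from a statement about measures. Let $\Sigma\subset\R$ be any compact set with $b_0=\min\Sigma<a_0=\max\Sigma$. Denote its bounded gaps by $G_k=(a_k,b_k)$, $k\in\K\subset\Z\setminus\{0\}$, and their lengths by $\gamma_k$. Put $G_0=\R\setminus[b_0,a_0]$, $\gamma_0=a_0-b_0$ and $\K_0=\K\cup\{0\}$, and set
$$
\eta_{kl}=\dist(G_k,G_l),\qquad
\mathcal C_k=\prod_{l\in\K_0\setminus\{k\}}\Big(1+\frac{\gamma_l}{\eta_{kl}}\Big)^{1/2}.
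$$
We work under the Craig-type condition introduced in \cite{WZ},
\begin{equation}\label{eq:craig}
\sum_{k\in\K_0}\sqrt{\gamma_k}\,\mathcal C_k<\infty .
\end{equation}
It forces $\eta_{kl}>0$ for $k\ne l$, so the edges $a_k,b_k$, $k\in\K_0$, are distinct. Let $\E$ be the set of edges. Put $\sigma_{a_k}=1$ and $\sigma_{b_k}=-1$, so that $p+\sigma_ps$ lies in a gap for $p\in\E$ and small $s>0$. Finally, let
$$
A_{a_k}=A_{b_k}=\frac{\sqrt{2\gamma_k}\,\mathcal C_k}{\gamma_0},\qquad
A=\sum_{p\in\E}A_p<\infty .
$$

A probability measure $\mu$ on $\Sigma$ is \emph{reflectionless}, written $\mu\in\mathcal R(\Sigma)$, if its Borel transform $F(z)=\int(E-z)^{-1}d\mu(E)$ has purely imaginary boundary values $F(E+i0)$ at Lebesgue almost every $E\in\Sigma$.

\begin{theorem}\label{thm:general}
Assume \eqref{eq:craig} and let $\mu\in\mathcal R(\Sigma)$. The limits
$$
\beta_p=\lim_{s\downarrow0}\sqrt s\,|F(p+\sigma_ps)|,\qquad p\in\E,
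$$
exist, with $\beta_p\le A_p$ and $\beta_{a_0}\ge\gamma_0^{-1/2}\mathcal C_0^{-1}$. Moreover:

\smallskip\noindent\textup{(i)} The measure $\mu$ has a density $w$. For almost every $E$ and every measurable $X$,
\begin{equation}\label{eq:env}
w(E)\le\frac3\pi\sum_{p\in\E}\frac{A_p}{\sqrt{|E-p|}},\qquad
\mu(X)\le3A|X|^{1/2}.
\end{equation}

\noindent\textup{(ii)} One has $|\widehat\mu(t)|\le2A|t|^{-1/2}$ for $t\ne0$, and
\begin{equation}\label{eq:asym}
\widehat\mu(t)=\frac1{\sqrt{\pi t}}\sum_{p\in\E}\beta_p\,e^{i\sigma_p\pi/4}e^{-itp}+o(t^{-1/2}),\qquad t\to+\infty .
\end{equation}

\noindent\textup{(iii)} Consequently,
$$
\limsup_{t\to\infty}\,t|\widehat\mu(t)|^2\ \ge\
\lim_{T\to\infty}\frac1{\log T}\int_0^T|\widehat\mu(t)|^2\,dt
=\frac1\pi\sum_{p\in\E}\beta_p^2 .
$$
\end{theorem}

Formula \eqref{eq:asym} appears to be new when there are infinitely many gaps. The other assertions are, up to constants, due to Wang and Zhou. Their proof rests on the following expansion. We do not use it, but we derive it briefly in Section~\ref{sec:res}, which identifies our $\beta_p$ with their coefficients.

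\begin{proposition}[{\cite[Theorem 1.5]{WZ}}]\label{prop:res}
In the setting of Theorem~\ref{thm:general},
$$
F(z)^2=\sum_{p\in\E}\frac{\sigma_p\beta_p^2}{z-p}\quad(\im z>0),\qquad
\pi^2w(E)^2=\sum_{p\in\E}\frac{\sigma_p\beta_p^2}{p-E}\quad(\text{a.e. }E\in\Sigma).
$$
Both series converge absolutely, the first one locally uniformly.
\end{proposition}

\begin{remark}
The Fourier bound in \cite[Theorem 1.6]{WZ} has a multiple of $\sum_p\beta_p$ in place of $2A$. Formula \eqref{eq:asym} recovers that form, with a smaller constant, only for large $|t|$; Theorem~\ref{thm:decay} does not need it. The results of \cite{WZ} on edge profiles, lower envelopes and Liouville frequencies are not treated here.
\end{remark}

\subsection{Ideas of the proofs}

The expansion of $F^2$ is quadratic in $\mu$, whereas $\mu(X)$ and $\widehat\mu$ are linear. In \cite{WZ} each conclusion therefore has its own argument. Absolute continuity and the envelope come from partial fractions for finite-gap approximants, followed by a weak limit. The pointwise decay comes from a one-sided comparison of $w$ with its Poisson regularization. The average comes from Plancherel's theorem, an analysis of the logarithmic divergence at the poles, and Karamata's Tauberian theorem.

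We replace all of these steps by one observation. The boundary function of $F$ is $i\pi w$ on $\Sigma$ and is real elsewhere. If $h$ is analytic and decays suitably in the upper half-plane, then $\int_\R hF\,dx=0$, that is,
$$
\int_\Sigma hw\,dx=\frac i\pi\int_{\R\setminus\Sigma}hF\,dx .
$$
On each half of a gap, $F$ is monotone and at most $A_p|x-p|^{-1/2}$ in modulus. It remains to choose $h$. For $h=1$, a contribution from infinity shows that $w$ has mass one, so $\mu$ is absolutely continuous. The Cauchy kernel gives \eqref{eq:env}. The exponential $e^{itx}$ gives \eqref{eq:asym}, and (iii) follows by squaring.

The tools are classical. The product formula and the estimate of its factors go back to Craig \cite{Craig}; see also \cite{SY}. The proof of Lemma~\ref{lem:half} runs, throughout a gap, the estimate made at its endpoints in \cite[Lemma 2.1]{WZ}. The identity above is a form of the inversion formula for the Hilbert transform. It needs justification, since reflectionless measures on general sets can have singular parts \cite{NVY,Li}. We justify it by a standard truncation, which proves the case of Smirnov's theorem \cite{Duren} that we need. Smirnov-class arguments for absolute continuity in this setting appear in \cite{GY}, and deeper criteria in \cite{PR,PSZ}. Fourier integrals with an algebraic endpoint singularity are treated in \cite{Titchmarsh}. The reduction of Theorems~\ref{thm:set} and~\ref{thm:decay} to \eqref{eq:craig} is due to \cite{WZ}, and we use the same two external inputs: Kotani theory and the gap estimates of \cite{LYZZ}.

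\section{Gap representation of reflectionless measures}

In this section and the next, \eqref{eq:craig} holds and $\mu\in\mathcal R(\Sigma)$.

\subsection{The Borel transform on a half-gap}

Off $\Sigma$ we have $F'(x)=\int(E-x)^{-2}d\mu(E)>0$. Hence for each $k\in\K$ there is $\xi_k\in[a_k,b_k]$ such that $F<0$ on $(a_k,\xi_k)$ and $F>0$ on $(\xi_k,b_k)$. Thus $\arg F(x+i0)$ equals $\pi$ and $0$ on these intervals, and $\pi/2$ almost everywhere on $\Sigma$. Inserting these values in the exponential Herglotz representation
$$
F(z)=\frac1{a_0-z}\exp\Big(\frac1\pi\int_{b_0}^{a_0}\frac{\arg F(x+i0)}{x-z}\,dx\Big)
$$
gives the classical formula \cite{Craig,SY}
\begin{equation}\label{eq:prod}
F(z)^2=\frac1{(z-a_0)(z-b_0)}\prod_{l\in\K}q_l(z),\qquad
q_l(z)=\frac{(z-\xi_l)^2}{(z-a_l)(z-b_l)} .
\end{equation}
Since $\sum\gamma_l<\infty$, the product converges locally uniformly on $\mathbb C\setminus\Sigma$, and \eqref{eq:prod} holds there.

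Cut each bounded gap at its midpoint. For $p\in\{a_k,b_k\}$, put $\ell_p=\gamma_k/2$ if $k\ne0$ and $\ell_p=\infty$ if $k=0$. The half-gaps $\{p+\sigma_ps:0<s<\ell_p\}$ partition $\R\setminus\Sigma$ up to a countable set, and on each of them $s$ is the distance to $\Sigma$. Define
$$
\varphi_p(s)=-\sigma_pF(p+\sigma_ps),\qquad 0<s<\ell_p .
$$

\begin{lemma}\label{lem:half}
The function $\varphi_p$ is decreasing, $|\varphi_p(s)|\le A_p/\sqrt s$, and $\sqrt s\,\varphi_p(s)$ has a limit $\beta_p\in[0,A_p]$ as $s\downarrow0$. Also $\beta_{a_0}\ge\gamma_0^{-1/2}\mathcal C_0^{-1}$.
\end{lemma}

\begin{proof}
Monotonicity follows from $F'>0$. If a real $x$ lies at distance $d>0$ from $G_l$, $l\in\K$, then $(x-a_l)(x-b_l)=d(d+\gamma_l)$ and $d\le|x-\xi_l|\le d+\gamma_l$. Therefore
\begin{equation}\label{eq:factor}
|\log q_l(x)|\le\log(1+\gamma_l/\eta_{kl}),\qquad x\in\overline{G_k},\quad l\ne k .
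\end{equation}
So $Q_k=\prod_{l\in\K\setminus\{k\}}q_l$ converges uniformly on $\overline{G_k}$ and is continuous there. For $p\in\{a_k,b_k\}$ and $x=p+\sigma_ps$, formula \eqref{eq:prod} reads
\begin{equation}\label{eq:local}
s\,\varphi_p(s)^2=
\begin{dcases}
\frac{Q_0(x)}{\gamma_0+s},&k=0,\\
\frac{(x-\xi_k)^2}{\gamma_k-s}\cdot\frac{Q_k(x)}{(x-b_0)(a_0-x)},&k\ne0 .
\end{dcases}
\end{equation}
For $k=0$, \eqref{eq:factor} gives $\mathcal C_0^{-2}\le Q_0\le\mathcal C_0^2$. For $k\neq0$ we have
$$
|x-\xi_k|\le\gamma_k-s,\qquad
(x-b_0)(a_0-x)\ge\frac{\gamma_0\eta_{k0}}2,\qquad
Q_k(x)\le\frac{\mathcal C_k^2}{1+\gamma_0/\eta_{k0}}\le\frac{\mathcal C_k^2\eta_{k0}}{\gamma_0}.
$$
In both cases \eqref{eq:local} is at most $A_p^2$ and has a limit $\beta_p^2$ as $s\downarrow0$, where we take $\beta_p\ge0$. In particular $\beta_{a_0}^2\ge\gamma_0^{-1}\mathcal C_0^{-2}$. Being decreasing, $\varphi_p$ is bounded below near $0$, so $\sqrt s\,\varphi_p(s)\to\beta_p$.
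\end{proof}

\subsection{The gap identity}

\begin{lemma}\label{lem:gap}
The measure $\mu$ is absolutely continuous. If $h(x)=(x-\zeta)^{-1}$ with $\im\zeta<0$, or $h(x)=e^{itx}$ with $t>0$, then
\begin{equation}\label{eq:gap}
\int h\,d\mu=\frac1{\pi i}\sum_{p\in\E}\sigma_p\int_0^{\ell_p}h(p+\sigma_ps)\,\varphi_p(s)\,ds .
\end{equation}
\end{lemma}

For $h(x)=e^{itx}$ the two integrals with $\ell_p=\infty$ are improper. They converge by Dirichlet's test.

\begin{proof}
Let $w$ be the density of the absolutely continuous part of $\mu$. Since $\im F(x+i0)=\pi w(x)$ almost everywhere, we have $F(x+i0)=i\pi w(x)$ almost everywhere on $\Sigma$. Take $R$ with $\Sigma\subset(-R,R)$. By Lemma~\ref{lem:half},
\begin{equation}\label{eq:L1}
\int_{-R}^R|F(x+i0)|\,dx\le\pi+2A\sqrt{2R}<\infty .
\end{equation}

For $\varepsilon>0$ put $F_\varepsilon=F/(1-i\varepsilon F)$. We have $|1-i\varepsilon F|^2=1+2\varepsilon\im F+\varepsilon^2|F|^2$. Hence $F_\varepsilon$ is analytic in the upper half-plane and satisfies $|F_\varepsilon|\le\min\{1/\varepsilon,|F|\}$ there.

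Let $\Gamma_R$ be the upper semicircle from $R$ to $-R$, and let $h$ be the constant $1$ or one of the functions in the statement. For $y>0$, the integral of $h(z)F_\varepsilon(z+iy)$ around $[-R,R]\cup\Gamma_R$ vanishes. Let $y\downarrow0$, using bounded convergence. Then let $\varepsilon\downarrow0$, using \eqref{eq:L1} and dominated convergence. We get
$$
i\pi\int_\Sigma hw\,dx+\int_{[-R,R]\setminus\Sigma}hF\,dx=-\int_{\Gamma_R}hF\,dz .
$$

Now let $R\to\infty$, recalling that $F(z)=-1/z+O(|z|^{-2})$. For $h=1$ the right side tends to $i\pi$. Taking imaginary parts gives $\int w=1$, so $\mu$ has no singular part. For the other two choices the right side tends to $0$, by Jordan's lemma in the case of $e^{itx}$. Splitting $\R\setminus\Sigma$ into half-gaps gives \eqref{eq:gap}.
\end{proof}

\subsection{The measurable-set bound}

\begin{proof}[Proof of Theorem~\ref{thm:general}\,\textup{(i)}]
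The assertions about $\beta_p$ are contained in Lemma~\ref{lem:half}. Let $E\in\Sigma\setminus\E$, and let $x=p+\sigma_ps$ with $0<s<\ell_p$. Then $s=\dist(x,\Sigma)\le|x-E|$, and so
$$
s+|E-p|\le2s+|x-E|\le3|x-E| .
$$
Apply \eqref{eq:gap} with $\zeta=E-iy$, $y>0$:
$$
|F(E+iy)|=|F(\zeta)|\le\frac3\pi\sum_{p\in\E}\int_0^\infty\frac{A_p\,ds}{\sqrt s\,(s+|E-p|)}
=3\sum_{p\in\E}\frac{A_p}{\sqrt{|E-p|}} .
$$
Letting $y\downarrow0$ gives the bound on $w$. Among sets of a given measure, $\int_X|E-p|^{-1/2}dE$ is largest for the interval centered at $p$. It is therefore at most $2\sqrt2\,|X|^{1/2}\le\pi|X|^{1/2}$. Summing over $p$ gives $\mu(X)\le3A|X|^{1/2}$.
\end{proof}

\subsection{The residue expansion}\label{sec:res}

This subsection is not used elsewhere. The partial-fraction idea is that of \cite{WZ}. Since absolute continuity is already known, no approximating measures are needed.

\begin{proof}[Proof of Proposition~\ref{prop:res}]
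Keep in \eqref{eq:prod} only the factors $q_l$ with $l$ in a finite set $J$. The result is a rational function with simple poles that vanishes at infinity. It thus equals $\sum_p\sigma_pr_{p,J}/(z-p)$, summed over the edges of the $G_k$ with $k\in J\cup\{0\}$. Here $r_{p,J}$ is the right side of \eqref{eq:local} at $s=0$, with $Q_k$ replaced by its partial product. The bounds drawn from \eqref{eq:factor} hold for partial products too, so $0\le r_{p,J}\le A_p^2$, and $r_{p,J}\to\beta_p^2$ as $J\uparrow\K$. Dominated convergence, with majorant $A_p^2/\im z$, gives the first formula.

The series $\sum\beta_p|E-p|^{-1/2}$ is locally integrable, so $\sum\beta_p^2/|E-p|<\infty$ almost everywhere. At such $E$ we may let $z=E+iy\to E$ term by term, which gives the second formula.
\end{proof}

\section{Fourier asymptotics}

\subsection{Pointwise asymptotics}

\begin{proof}[Proof of Theorem~\ref{thm:general}\,\textup{(ii)}]
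Since $\widehat\mu(-t)=\overline{\widehat\mu(t)}$, we may take $t>0$. Apply \eqref{eq:gap} with $h(x)=e^{itx}$, take complex conjugates, and substitute $u=ts$. With $\psi_{p,t}(u)=t^{-1/2}\varphi_p(u/t)$, this gives
\begin{equation}\label{eq:sum}
\sqrt t\,\widehat\mu(t)=\frac1\pi\sum_{p\in\E}i\sigma_p\,e^{-itp}I_p(t),\qquad
I_p(t)=\int_0^{t\ell_p}e^{-i\sigma_pu}\psi_{p,t}(u)\,du .
\end{equation}
By Lemma~\ref{lem:half}, $\psi=\psi_{p,t}$ is monotone, $|\psi(u)|\le A_p/\sqrt u$, and $\psi(u)\to\beta_p/\sqrt u$ as $t\to\infty$. For $0<M<N<t\ell_p$, integration by parts and monotonicity yield
\begin{equation}\label{eq:tail}
\Big|\int_M^Ne^{-i\sigma_pu}\psi(u)\,du\Big|
\le|\psi(M)|+|\psi(N)|+|\psi(M)-\psi(N)|\le\frac{4A_p}{\sqrt M}.
\end{equation}
The range $u\le1$ contributes at most $2A_p$ to $|I_p(t)|$, and the rest at most $4A_p$. Hence $|I_p(t)|\le6A_p$, and $\sqrt t\,|\widehat\mu(t)|\le6A/\pi\le2A$.

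Next split $I_p(t)$ at $u=M$. Let $t\to\infty$, using dominated convergence on $(0,M)$, and then let $M\to\infty$, using \eqref{eq:tail}. We obtain the Fresnel integral
$$
\lim_{t\to\infty}I_p(t)=\beta_p\int_0^\infty\frac{e^{-i\sigma_pu}}{\sqrt u}\,du=\sqrt\pi\,\beta_p\,e^{-i\sigma_p\pi/4}.
$$
Because $|I_p|\le6A_p$ and $\sum A_p<\infty$, replacing every $I_p(t)$ by its limit changes the sum in \eqref{eq:sum} by $o(1)$. As $i\sigma_p=e^{i\sigma_p\pi/2}$, this proves \eqref{eq:asym}.
\end{proof}

\subsection{Averaged decay and sharpness}

\begin{proof}[Proof of Theorem~\ref{thm:general}\,\textup{(iii)}]
Put $c_p=\pi^{-1/2}\beta_pe^{i\sigma_p\pi/4}$, so that $\sum|c_p|<\infty$. By \eqref{eq:asym},
$$
t|\widehat\mu(t)|^2=\sum_{p,p'\in\E}c_p\overline{c_{p'}}\,e^{-it(p-p')}+o(1).
$$
Average this over $[1,T]$ with respect to the probability measure $dt/(t\log T)$. The average of $e^{-it(p-p')}$ has modulus at most $1$. For $p\ne p'$ it tends to $0$, since $\int_1^\infty e^{-it(p-p')}\,dt/t$ converges. The average of $t|\widehat\mu(t)|^2$ therefore tends to $\sum|c_p|^2=\pi^{-1}\sum\beta_p^2$. This limit cannot exceed $\limsup t|\widehat\mu(t)|^2$. Finally, the interval $[0,1]$ adds at most $1/\log T$.
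\end{proof}

\section{Proofs of the quasiperiodic theorems}

Let $\alpha$ be Diophantine and $H_\theta$ subcritical, with spectrum $\Sigma$. Give a bounded gap the label $k\ne0$ if the integrated density of states equals $k\alpha$ modulo $\Z$ on it \cite{JM}. We use two known results.

\smallskip\noindent
(K) \emph{If the Lyapunov exponent vanishes on $\Sigma$, then $\mu_{\theta,n}\in\mathcal R(\Sigma)$ for all $\theta$ and $n$.}

\smallskip
For almost every $\theta$ this is Kotani's theorem \cite{Kotani,Simon}. It extends to every $\theta$ by \cite[Theorem 1.4]{Remling}; see also \cite[Theorem 2.2]{AvilaAMO}.

\smallskip\noindent
(G) \emph{There is $\rho>0$ such that, for each $\varepsilon>0$ and some $D=D(\varepsilon)$,}
$$
\gamma_l\le De^{-\rho|l|},\qquad \eta_{kl}\ge D^{-1}e^{-\varepsilon|k-l|}\qquad(k,l\in\K_0,\ k\ne l).
$$

This is \cite[Theorem 1.4\,(1),(2)]{LYZZ}, in the arXiv numbering. It is phrased there for the subcritical part of the spectrum of a typical potential, where typicality serves to exclude critical energies. We need the case in which the whole spectrum is subcritical, as do \cite[Theorem 1.6]{LYZZ} and \cite[Section 4.1]{WZ}.

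\begin{lemma}\label{lem:craig}
The spectrum $\Sigma$ satisfies \eqref{eq:craig}.
\end{lemma}

\begin{proof}
Take $\varepsilon=\rho/8$ in (G). If $|l|>|k|$, then $\gamma_l/\eta_{kl}\le D^2e^{-3\rho|l|/4}$. The product of these factors of $\mathcal C_k^2$ is thus bounded uniformly in $k$. In particular $\mathcal C_0<\infty$.

Now let $k\ne0$. For the remaining $l$ we have $\eta_{kl}\ge\eta:=D^{-1}e^{-\rho|k|/4}$. The factor $l=0$ is at most $2\gamma_0/\eta$. Since the gaps are disjoint, the sum over the other $l$ obeys
$$
\sum_l\log\Big(1+\frac{\gamma_l}{\eta_{kl}}\Big)=\sum_l\int_{G_l}\frac{dx}{\dist(x,G_k)}\le2\int_\eta^{\gamma_0}\frac{dr}r=2\log\frac{\gamma_0}\eta .
$$
Hence $\mathcal C_k^2=O(\eta^{-3})$, and $\sqrt{\gamma_k}\,\mathcal C_k=O(e^{-\rho|k|/8})$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:set} and~\ref{thm:decay}]
By (K) and Lemma~\ref{lem:craig}, Theorem~\ref{thm:general} applies to every $\mu_{\theta,n}$. The numbers $A$, $\gamma_0$ and $\mathcal C_0$ depend only on $\Sigma$. As in \cite{AJ}, the triangle inequality passes from $\delta_n$ to $f\in\ell^1(\Z)$:
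$$
\mu_{\theta,f}(X)\le\Big(\sum_n|f_n|\,\mu_{\theta,n}(X)^{1/2}\Big)^2\le3A\|f\|_{\ell^1}^2|X|^{1/2}.
$$
This is Theorem~\ref{thm:set}. Part (ii) and $|\widehat\mu_{\theta,n}|\le1$ give $(1+|t|)|\widehat\mu_{\theta,n}(t)|^2\le1+4A^2$. Part (iii) and the lower bound on $\beta_{a_0}$ give the rest of Theorem~\ref{thm:decay}, with $c=(\pi\gamma_0)^{-1/2}\mathcal C_0^{-1}$.
\end{proof}

\begin{remark}
The arithmetic of $\alpha$ enters only through \textup{(G)}, which is proved in \cite{LYZZ} whenever $\log\dist(k\alpha,\Z)=o(|k|)$. Theorems~\ref{thm:set} and~\ref{thm:decay} and formula \eqref{eq:asym} therefore hold for subcritical operators with any such frequency.
\end{remark}

\end{document}
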